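# A LARGE $N$ TRANSITION IN QCD$_2$ ON A CYLINDER WITH MASSLESS QUARKS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study $U(N)$ gauge theory with $n_f$ massless quarks on a spatial circle of length $L$. We prove upper and lower bounds on the vacuum energy of the continuum hamiltonian, Coulomb interaction included, which agree to relative order $n_f/N$. They establish a transition with exponent $5/2$ at $L_c=\pi^{3/2}\sqrt{n_f}/(2gN)$. The 'decompactified' solution of Dhar, Mandal and Wadia holds for $L\le L_c$ and fails for every larger $L$. We obtain the energy, the eigenvalue density and the Wilson loops of the phase that replaces it. In that phase the first correction to the energy has relative order $(\ln N)/N$, and we compute its coefficient.

## 0. Introduction and Summary

In the $1/N$ expansion of a gauge theory each quark loop costs a factor $n_f/N$ [1]. One therefore expects fundamental quarks to move in a gluonic background which they do not disturb. Two-dimensional QCD on a cylinder is a natural place to test this, since its gauge field reduces to the $N$ eigenvalues of the Wilson line $U$ around the circle.

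The literature gives two different answers. Dhar, Mandal and Wadia [2], building on [3], argued that massless quarks move the eigenvalues from a circle to the real line and bind them in an oscillator potential. Holding $gLN$ fixed, they found a semicircular density and the vacuum energy $gN^2\sqrt{n_f/4\pi}$ for all values of $gLN$. Engelhardt [4] disputed this decompactification. Schön and Thies [5] argued that at fixed $L$ and $\bar g=g\sqrt N$ the density is uniform; see also [6]. They concluded that there is no deconfining transition at finite temperature, in agreement with McLerran and Sen [7]. Transitions at which a gap in the density closes are familiar from unitary matrix models [8] and from QCD$_2$ with static charges [9]. Those models have no Dirac sea, and no massless levels that cross when the gap closes. For constructions of QCD$_2$ at fixed $N$ see [10].

In this paper we determine the leading behaviour of the vacuum in both regimes and everywhere between them. We assume neither that the quarks follow the eigenvalues adiabatically nor that the Coulomb term can be treated perturbatively. The results are as follows. Define

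$$
s=\frac L{L_c},\qquad L_c=\frac{\pi^{3/2}\sqrt{n_f}}{2gN},\qquad \nu=\frac{2}{\pi^2 s},\tag{0.1}
$$

$$
\rho(\theta)=\frac\nu\pi\sqrt{(R^2-\theta^2)_+}\,,\qquad -\pi\le\theta\le\pi,\tag{0.2}
$$

where $x_+=\max(x,0)$ and $R$ is fixed by $\int_{-\pi}^{\pi}\rho=1$.

Fix any $s_0\in(0,1]$. We prove that **for all $N\ge3$, $1\le n_f\le N$, $g>0$ and $s\ge s_0$ the vacuum energy is**

$$
E_0=\frac{g^2L}{2}\Big[N^3e(s)+2n_fN^2\rho(\pi)^2\ln\frac1{\bar gL}+O(n_fN^2)\Big].\tag{0.3}
$$

Here and in Sec. 2, the constants in $O(\cdot)$ and those denoted by $C$ depend only on $s_0$. For $s\le1$ one has $e=\nu$ and $\rho(\pi)=0$. For $s>1$, in terms of an angle $0<\gamma<\pi/2$,

$$
s=\frac{2\gamma+\sin2\gamma}{\pi\sin^2\gamma},\quad
e=\frac{\sin^2\gamma\,(12\gamma+4\sin2\gamma-\sin4\gamma)}{3(2\gamma+\sin2\gamma)^3},\quad
\rho(\pi)=\frac{\sin2\gamma}{\pi(2\gamma+\sin2\gamma)}.\tag{0.4}
$$

Let $W_m=N^{-1}\mathrm{Tr}\,U^m$ and $w_m=(-1)^m\int_{-\pi}^\pi\rho(\theta)\cos m\theta\,d\theta$. In every normalized state of energy at most $E_0+g^2Ln_fN^2$ we have

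$$
\big\langle|W_m-w_m|\big\rangle\le C\Big[(n_f/N)^{1/3}+N^{-1/6}+|m|N^{-1/2}\Big].\tag{0.5}
$$

These formulae determine the leading energy and Wilson loops whenever $n_f/N\to0$. For $s\le1$ they prove the results of [2]. For $s\to\infty$ they prove the uniform density argued for in [5]. To our knowledge the transition at $s=1$, the solution for $1<s<\infty$, the logarithmic term and the error bounds are new.

Sec. 1 defines the hamiltonian. In Sec. 2 we bound the quark energy in a fixed gauge field, then make the eigenvalues dynamical and prove (0.3). In Sec. 3 we derive (0.4), describe the transition and prove (0.5). Sec. 4 lists what remains open.

## 1. The Hamiltonian

We use the gauge-fixed hamiltonian of [2, 3, 5], with $g$ normalized as in [2]. Put $A_1=\mathrm{diag}(\theta_a+\pi)/gL$, so that $W_m=(-1)^mN^{-1}\sum_ae^{im\theta_a}$. Large gauge transformations and Weyl permutations, both of which also act on the quarks, bring the eigenvalues into

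$$
\Omega=\{-\pi<\theta_1<\dots<\theta_N<\pi\}.
$$

Wavefunctions include the Vandermonde factor, so they vanish where two eigenvalues of $U$ coincide. A large gauge transformation identifies the faces $\theta_1=-\pi$ and $\theta_N=\pi$. We shall not need its form, because our lower bound imposes no condition on these faces and our trial state vanishes there.

The quark modes $\psi^a_{\pm,i,r}$ obey canonical anticommutation relations. Here $\pm$ is the chirality, $i$ the flavour and $r\in\mathbb Z+\frac12$. The one-particle energies are $\pm p/L$, where $p$ runs over

$$
\mathcal P=\{\,2\pi r+\theta_a\,\}.
$$

A point of $\mathcal P$ determines $a$ and $r$, and has the same sign as $r$. In the Dirac sea the $+$ modes with $p<0$ and the $-$ modes with $p>0$ are filled. Let $n_p^\pm\in\{0,\dots,n_f\}$ count the particles or holes at $p$ relative to this sea.

For $A=(a,b,n)$ with $n\in\mathbb Z$, the colour currents and their momenta are

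$$
J_A^\pm=\sum_{i,r}:\psi^{a\dagger}_{\pm,i,r}\psi^b_{\pm,i,r+n}:\,,\qquad k_A=2\pi n+\theta_b-\theta_a .
$$

The residual Gauss law says that $q_a\equiv J^+_{(a,a,0)}=-J^-_{(a,a,0)}$. On states which satisfy it, the current algebra gives

$$
[J_A^\pm,J_A^{\pm\dagger}]=\pm Z_A,\qquad Z_A=n_fn+q_a-q_b.\tag{1.1}
$$

The hamiltonian is $H=\frac12g^2L\,h$, where

$$
h=h_0+BK+V,\qquad B=\frac{2N}{(\bar gL)^2},\tag{1.2}
$$

$$
h_0=\sum_a\big(-\partial_{\theta_a}^2+N^2\nu^2\theta_a^2\big),\qquad K=\sum_{p\in\mathcal P}|p|\,(n_p^++n_p^-),
$$

$$
V=\lim_{\Lambda\to\infty}\Big[\,2\sum_{0<k_A\le\Lambda}\frac{(J_A^++J_A^-)^\dagger(J_A^++J_A^-)}{k_A^2}-\frac{n_fN^2}{2\pi^2}\ln\Lambda\Big].\tag{1.3}
$$

The oscillator potential is the gauge-invariantly regularized energy $n_f\sum_a\theta_a^2/2\pi L$ of the sea. As in [2] we omit the constant $-\pi Nn_f/6L$. In the Coulomb term $V$ we have used (1.1) to combine the terms with momenta $\pm k_A$.

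We work with Lipschitz wavefunctions that vanish near coincident eigenvalues and involve finitely many occupation-number states. $E_0$ is the infimum of $\langle H\rangle$ over them. For large $n$ such a state is annihilated by $J_A^+$ and $J_A^{-\dagger}$, so the numerator in (1.3) has expectation $\langle Z_A\rangle$. The limit (1.3) therefore exists as a quadratic form. Because of the subtraction, $V$ is not positive.

## 2. Ground State

We proceed in three steps. (a) For fixed eigenvalues we bound the quark energy from both sides by the same function of $\theta$, with errors controlled by the local density of eigenvalues. (b) We show that $h_0$ controls that density. (c) We combine the two estimates.

### 2.1 Quarks in a fixed gauge field

Fix $\theta\in\Omega$, and let $\kappa$ and $M$ be positive numbers such that

$$
\text{every closed interval of length }\kappa\text{ contains at most }M\kappa\text{ points of }\mathcal P.\tag{2.1}
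$$

Define

$$
S_\kappa(\theta)=\lim_{\Lambda\to\infty}\Big[\,2\sum_{\substack{p>0>p'\\ p-p'\le\Lambda}}\frac1{(p-p'+\kappa)^2}-\frac{N^2}{2\pi^2}\ln\Lambda\Big].\tag{2.2}
$$

Dividing both half-lines into intervals of length $\kappa$ gives

$$
\sum_{p>0>p'}\frac{\kappa}{(p-p'+\kappa)^3}\le M^2\sum_{i,j\ge0}\frac1{(i+j+1)^3}\le2M^2.\tag{2.3}
$$

Thus a change of the kernel $(k+\kappa)^{-2}$ by at most $C\kappa(k+\kappa)^{-3}$ changes $S_\kappa$ by $O(M^2)$.

**Lower bound**

If $n_f\le M\min(1,\kappa)$ and $B\kappa^2\ge10M$, then on all quark states obeying the Gauss law

$$
BK+V\ge n_fS_\kappa-Cn_fM^2.\tag{2.4}
$$

*Proof:* For vectors $x,y$ and $0<t\le1$ we have $\|x+y\|^2\ge(1-t)\|y\|^2-t^{-1}\|x\|^2$. When $k_A>\kappa$, take $x=J_A^+\Psi$, $y=J_A^-\Psi$ and $t=\kappa^2/k_A^2$. By (1.1), $\|y\|^2\ge\langle Z_A\rangle$. Hence

$$
\frac{\|(J_A^++J_A^-)\Psi\|^2}{k_A^2}\ge v(k_A)\langle Z_A\rangle-\frac{\|J_A^+\Psi\|^2}{\kappa^2},
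\qquad v(k)=\Big(\frac1{k^2}-\frac{\kappa^2}{k^4}\Big)_+ .\tag{2.5}
$$

For $0<k_A\le\kappa$ this holds trivially. Inserting (2.5) in (1.3) produces three terms.

(i) *The term $n_fn$ in $Z_A$.* If $k_A>0$ then $n\ge0$. There are exactly $n$ pairs $p>0>p'$ of colours $b,a$ with $p-p'=k_A$. This term is therefore $2n_f\sum_{p>0>p'}v(p-p')$. Since $|v(k)-(k+\kappa)^{-2}|\le C\kappa(k+\kappa)^{-3}$, it combines with the subtraction to give $n_fS_\kappa+O(n_fM^2)$.

(ii) *The term $q_a-q_b$ in $Z_A$.* Choose any $p$ of colour $a$. The coefficient of $q_a$ is twice the difference between the sums of $v(|p-p'|)$ over $p'>p$ and over $p'<p$. Each sum lies between $0$ and $\sum_{j\ge1}M\kappa/(j\kappa)^2\le2M/\kappa$. Since $\sum_a|q_a|\le\sum_pn_p^+$, this term is at least $-(4M/\kappa)\sum_pn_p^+$.

(iii) *The term $J_A^{+\dagger}J_A^+$.* We use the Sugawara formula for $Nn_f$ complex chiral fermions [11]. With $D=\sum_p|r|\,n_p^+$ it reads

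$$
(N+n_f)D=\sum_{a,b}\Big[\tfrac12J^{+\dagger}_{(a,b,0)}J^+_{(a,b,0)}+\sum_{n\ge1}J^{+\dagger}_{(a,b,n)}J^+_{(a,b,n)}\Big]+F.\tag{2.6}
$$

Here $F\ge0$ is the same expression in the $U(n_f)$ flavour currents.

The labels with $k_A>0$ are those with $n\ge1$, and those with $n=0$, $a<b$. By (1.1), the zero modes in (2.6) contribute

$$
\tfrac12\sum_aq_a^2+\sum_{a<b}\Big[J^{+\dagger}_{(a,b,0)}J^+_{(a,b,0)}+\tfrac12(q_a-q_b)\Big].
$$

Dropping $F$ and $\sum q_a^2$, we obtain

$$
\sum_{k_A>0}J_A^{+\dagger}J_A^+\le(N+n_f)D+\sum_a\Big(a-\frac{N+1}2\Big)q_a=\sum_p\big(d_p+n_f|r|\big)n_p^+,\tag{2.7}
$$

where $d_p=|Nr+a-(N+1)/2|$. Now $d_p+\frac12$ is the number of points of $\mathcal P$ between $0$ and $p$, counting $p$ itself. So (2.1) gives $d_p\le M(|p|+\kappa)$. Also $|r|\le|p|/2\pi+\frac12$.

Using $n_f\le M\min(1,\kappa)$, terms (ii) and (iii) together are at least

$$
-\sum_p\Big(\frac{3M|p|}{\kappa^2}+\frac{7M}\kappa\Big)n_p^+ .
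$$

For $|p|\ge\kappa$ the bracket is at most $10M|p|/\kappa^2\le B|p|$, and is compensated by $BK$. There are at most $2M\kappa$ other momenta, each contributing at most $10Mn_f/\kappa$ in absolute value. This proves (2.4). ∎

**Upper bound**

We use a paired state of the kind introduced by Bars and Green [12] and adapted to the circle in [5]. Let $\varphi(p)=\frac\pi4(1-p/\kappa)$ for $|p|\le\kappa$, continued by constants outside this interval. Let $\chi_\kappa(\theta)$ be the state in which, for each $p$ and each flavour, only the orbital $\sin\varphi(p)\,\psi_+^\dagger+\cos\varphi(p)\,\psi_-^\dagger$ is filled. It differs from the sea in finitely many modes and obeys the Gauss law. Under (2.1),

$$
\langle\chi_\kappa|BK+V|\chi_\kappa\rangle+\sum_a\|\partial_{\theta_a}\chi_\kappa\|^2\le n_fS_\kappa+Cn_fM(M+B\kappa^2).\tag{2.8}
$$

*Proof:* Only modes with $|p|<\kappa$ are excited, so $\langle K\rangle\le4n_fM\kappa^2$.

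The operator $J_A^++J_A^-$ moves a quark from $p$ into the empty orbital at $p'=p-k_A$ with amplitude $\pm\sin(\varphi(p)-\varphi(p'))$. Different momenta and flavours give orthogonal states. Before the subtraction, the remaining terms on the left of (2.8) are therefore

$$
2n_f\sum_{p>p'}\frac{\sin^2(\varphi(p)-\varphi(p'))}{(p-p')^2}+n_f\sum_p\varphi'(p)^2 .
$$

Each summand is at most $4(|p-p'|+\kappa)^{-2}$, if we read the second sum as the diagonal $p=p'$. The terms with $|p|<\kappa$ or $|p'|<\kappa$ thus total at most $Cn_f(M\kappa)(M/\kappa)$. All other terms vanish unless $p\ge\kappa$ and $p'\le-\kappa$. For these the kernel is $k^{-2}\le(k+\kappa)^{-2}+C\kappa(k+\kappa)^{-3}$, and (2.3) applies. ∎

### 2.2 Dynamics of the eigenvalues

Each Fock component of a wavefunction extends antisymmetrically to $[-\pi,\pi]^N$. For the purpose of estimating $h_0$, the eigenvalues are therefore free fermions. We make no such claim for the full hamiltonian, which is not symmetric in the eigenvalues alone [5]. The tools used here, coherent states and Neumann bracketing, come from Thomas–Fermi theory [13].

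For a probability density $\sigma$ on $[-\pi,\pi]$ put

$$
\mathcal E[\sigma]=\int\Big(\frac{\pi^2}3\sigma^3+\nu^2\theta^2\sigma\Big)d\theta,\qquad e(s)\equiv\mathcal E[\rho].\tag{2.9}
$$

Let $\mu=\nu^2R^2$. Then $\pi^2\rho^2+\nu^2\theta^2-\mu$ is nonnegative and vanishes on the support of $\rho$. Expanding the cube gives

$$
\mathcal E[\sigma]-e\ge\frac{\pi^2}3\int(\sigma-\rho)^2(\sigma+2\rho)\ge\frac{\pi^2}3\|\sigma-\rho\|_3^3.\tag{2.10}
$$

We extend all densities periodically. From (0.2),

$$
|\rho(\theta)-\rho(\theta')|\le\nu|\theta-\theta'|^{1/2},\qquad\Big|\rho-\frac1{2\pi}\Big|\le\frac Cs .\tag{2.11}
$$

In particular $\rho$, $\mu=\pi^2\rho(0)^2$ and $e$ are bounded by $C$.

**Energy of the free fermions**

We have

$$
h_0\ge N^3e-CN^2.\tag{2.12}
$$

There is also a normalized function $\Phi$, vanishing on the whole boundary of $\Omega$, with

$$
\langle\Phi|h_0|\Phi\rangle\le N^3e+CN^2.\tag{2.13}
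$$

*Proof of (2.12):* The one-particle Dirichlet and Neumann form domains differ by two dimensions, and all levels are nonnegative. By the min-max principle, $h_0$ is at least the sum of the lowest $N-2$ Dirichlet levels $\epsilon_j$. Regard their eigenfunctions $\phi_j$ as functions on the circle.

Choose a real even function $\xi$ supported in $|x|\le N^{-1/2}$, with $\int\xi^2=1$ and $\int\xi'^2\le CN$. For $|y|\le\pi$ and $k\in\mathbb R$ set

$$
f(y,k)=\sum_{j\le N-2}\Big|\int\xi(x-y)e^{-ikx}\phi_j(x)\,dx\Big|^2 .
$$

Bessel's inequality gives $0\le f\le1$. With the measure $dy\,dk/2\pi$, Plancherel's theorem gives

$$
\int f=N-2,\qquad\int k^2f=\sum_j\int|\phi_j'|^2+(N-2)\int\xi'^2 .
$$

The periodic extension of $y^2$ nowhere exceeds the parabola. Hence $\int y^2f\le\sum_j\int x^2|\phi_j|^2+1$. Together these give

$$
\sum_j(\epsilon_j-N^2\mu)\ge-\int\big(N^2\mu-k^2-N^2\nu^2y^2\big)_+-CN^2=-\frac{2\pi^2}3N^3\!\int\rho^3-CN^2 .
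$$

Since $-\frac{2\pi^2}3\int\rho^3=e-\mu$, (2.12) follows. ∎

*Proof of (2.13):* Let $b=\min(R,\pi)\ge\pi\sqrt{s_0}$. Put $\zeta=\min\{1,N(1-|\theta|/b)_+\}$ and $\sigma=\zeta^2\rho/z$, where $z$ normalizes $\sigma$. Then $z\ge\frac12$ and $1-z\le C/N$, so $\mathcal E[\sigma]\le z^{-3}e\le e+C/N$. From $|\rho'/\rho|\le(b-|\theta|)^{-1}$ we get $\int(\partial_\theta\sqrt\sigma)^2\le CN$.

Take the orthonormal orbitals of March and Young [14],

$$
\sqrt{\sigma(\theta)}\,\exp\Big(2\pi ij\int_{-\pi}^\theta\sigma\Big),\qquad j=-\tfrac{N-1}2,\dots,\tfrac{N-1}2 .
$$

Since $\sum j^2\le N^3/12$, their Slater determinant has energy at most $N^3\mathcal E[\sigma]+N\int(\partial_\theta\sqrt\sigma)^2$. Its normalized restriction to $\Omega$ is the required $\Phi$. ∎

**Control of the local density**

Divide $[-\pi,\pi)$ into equal cells of length $\ell\ge N^{-1/2}$. On a cell containing $N_j$ eigenvalues set $\hat\rho=N_j/N\ell$. Then $\|\hat\rho-\rho\|_3$ is a function on $\Omega$, and as quadratic forms

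$$
h_0\ge N^3\big(e+\|\hat\rho-\rho\|_3^3-C\ell\big).\tag{2.14}
$$

*Proof:* Impose Neumann conditions at the cell walls. The kinetic energy in a cell is at least

$$
\frac{\pi^2}{\ell^2}\sum_{i=0}^{N_j-1}i^2\ge\frac{\pi^2}{\ell^2}\Big(\frac{N_j^3}3-\frac{N_j^2}2\Big).
$$

The function $\theta^2$ varies by at most $2\pi\ell$ across a cell. Therefore

$$
N^{-3}h_0\ge\mathcal E[\hat\rho]-\frac{\pi^2}{2N\ell}\int\hat\rho^2-C\ell .
$$

As $1/N\ell\le\ell\le2\pi$, the second term is at most $C\ell(1+\|\hat\rho-\rho\|_3^2)\le\|\hat\rho-\rho\|_3^3+C\ell$ in absolute value. Now use (2.10) and $\pi^2/3>2$. ∎

### 2.3 Vacuum energy of the full theory

Choose the scales

$$
\kappa_0=\frac{\bar gL}{s_0},\qquad\ell=\frac{2\pi}{\lceil2\pi/\kappa_0\rceil}.
$$

Because $\bar gL=\frac12\pi^{3/2}s\sqrt{n_f/N}$, they satisfy

$$
\sqrt{n_f/N}\le\ell\le\kappa_0\le Cs.\tag{2.15}
$$

Define $Y(\theta)=\ell^{-1/3}\|\hat\rho-\rho\|_3$. Hölder's inequality on one cell gives $\hat\rho\le C+Y$. An interval of length $\kappa\ge\ell$ meets at most $3\kappa/\ell$ cells. So (2.1) holds for every $\kappa\ge\ell$ with

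$$
M=C_1N(1+Y),\tag{2.16}
$$

where $C_1\ge1$ is a fixed constant.

**The Coulomb logarithm**

For every configuration of eigenvalues,

$$
|S_{\kappa_0}-N^2X|\le CN^2(1+Y)^2,\qquad X\equiv2\rho(\pi)^2\ln\frac1{\bar gL}.\tag{2.17}
$$

*Proof:* By (2.3), spreading each point of $\mathcal P$ uniformly over a cell of length at most $\kappa$ changes $S_\kappa$ by $O(M^2)$, provided that $p=0$ is a cell wall. The cells cut by $p-p'=\Lambda$ do not contribute as $\Lambda\to\infty$.

For $\kappa\ge2\pi$ we may use cells of length $2\pi$, each of which holds exactly $N$ points. This gives

$$
S_\kappa=-\frac{N^2}{2\pi^2}\ln\kappa+O(N^2).\tag{2.18}
$$

If $\kappa_0\ge2\pi$, then (2.11) and (2.15) show that $|\rho(\pi)^2-1/4\pi^2|\ln\kappa_0\le C$, and (2.17) follows.

If $\kappa_0<2\pi$, subtract $S_{2\pi}=O(N^2)$ and use the cells of length $\ell$. With $G(k)=(k+\kappa_0)^{-2}-(k+2\pi)^{-2}\ge0$, we get

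$$
S_{\kappa_0}=2N^2\int_0^\infty\!\!\int_0^\infty\hat\rho(\pi+x)\,\hat\rho(\pi-y)\,G(x+y)\,dx\,dy+O(M^2).
$$

If both densities are replaced by $\rho(\pi)$, the integral becomes $\rho(\pi)^2\ln(2\pi/\kappa_0)=X/2+O(1)$. Replacing them one at a time, the error in the integral is at most

$$
C(1+Y)\sum_\pm\int_0^\infty\frac{|\hat\rho(\pi\pm x)-\rho(\pi)|}{(x+\kappa_0)(x+2\pi)}\,dx .
$$

By (2.11) the numerator is at most $|\hat\rho-\rho|(\pi\pm x)+Cx^{1/2}$. The second piece has a bounded integral. By Hölder's inequality on each period, the first contributes at most $C\kappa_0^{-1/3}\|\hat\rho-\rho\|_3\le CY$. ∎

**Lower bound on $E_0$**

The inequality (2.4) holds at each $\theta$ separately and involves no $\theta$-derivatives. We may therefore let $\kappa$ depend on the configuration. Take $\kappa=\kappa_0\sqrt{5C_1(1+Y)}$. Then $B\kappa^2\ge10M$, $M\ge N\ge n_f$ and $M\kappa\ge\sqrt{Nn_f}\ge n_f$, so (2.4) applies.

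Differentiating (2.2) and using (2.3) gives $S_\kappa\ge S_{\kappa_0}-8M^2\ln(\kappa/\kappa_0)$. With (2.17),

$$
BK+V\ge n_fN^2\big[X-C(1+Y)^2\ln(2+Y)\big]\ge n_fN^2\big[X-C-\tfrac12Y^3\big].
$$

We pay for the last term with a fraction $\eta=n_f/(2N\ell)$ of the excess energy of the eigenvalues. Indeed (2.14) says that

$$
\tfrac12n_fN^2Y^3\le\eta\,(h_0-N^3e)+Cn_fN^2 ,
$$

and $\eta\le\frac12$ by (2.15). Applying (2.12) to the leftover fraction $\frac12-\eta$, we arrive at

$$
h\ge N^3e+n_fN^2X+\tfrac12(h_0-N^3e)-Cn_fN^2.\tag{2.19}
$$

One more use of (2.12) gives the lower bound in (0.3).

**Upper bound on $E_0$**

Take $\Psi(\theta)=\Phi(\theta)\chi_{\kappa_0}(\theta)$. The state $\chi_{\kappa_0}$ is real and normalized, so the kinetic energy has no cross term. Since $B\kappa_0^2=2N/s_0^2$, Eqns. (2.8), (2.13) and (2.17) give

$$
\langle\Psi|h|\Psi\rangle\le N^3e+n_fN^2X+Cn_fN^2\langle\Phi|(1+Y)^2|\Phi\rangle .
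$$

By (2.13) and (2.14), $\langle\Phi|Y^3|\Phi\rangle\le C+C/N\ell\le C$, so the last term is $O(n_fN^2)$.

Finally, $\Phi$ is a limit in $H^1$ of smooth functions with compact support in $\Omega$, and $Y$ is bounded on $\Omega$. The estimate therefore bounds the infimum defined in Sec. 1. This completes the proof of (0.3), with $e$ given by (2.9).

## 3. The Large-$N$ Limit

### 3.1 The two phases

If $R\le\pi$, normalization of (0.2) gives $R^2=2/\nu=\pi^2s$. This is the case $s\le1$. Then $e=\nu$ and $\rho(\pi)=0$, so

$$
E_0=gN^2\sqrt{\frac{n_f}{4\pi}}\;\big[1+O(n_f/N)\big],\tag{3.1}
$$

which is the energy derived in Sec. 3 of [2].

For $s>1$ put $R=\pi/\sin\gamma$ and $\theta=R\sin t$. Normalization and (2.9) become

$$
1=\frac{\nu R^2}\pi\int_{-\gamma}^\gamma\cos^2t\,dt,\qquad
e=\frac{\nu^3R^4}\pi\int_{-\gamma}^\gamma\Big(\frac13\cos^4t+\sin^2t\cos^2t\Big)dt .
$$

The two integrals equal $(2\gamma+\sin2\gamma)/2$ and $(12\gamma+4\sin2\gamma-\sin4\gamma)/24$. Together with $\rho(\pi)=\nu\cot\gamma$, this proves (0.4).

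The argument of (2.10) shows that the semicircle is the unique minimizer of $\mathcal E$ on the real line. For $s>1$ it does not fit in $[-\pi,\pi]$, so $e>\nu$. Thus (3.1) fails at leading order for every $s>1$. The reason is that the oscillator wavefunction of [2] does not vanish when two eigenvalues differ by a nonzero multiple of $2\pi$, although they then coincide as eigenvalues of $U$ (compare [4, 5]). This matters at leading order exactly when the semicircle is wider than $2\pi$.

**Order of the transition**

Set $\gamma=\pi/2-\delta$. Then $s=1+\delta^2+O(\delta^3)$ and

$$
\frac e\nu=\frac\pi6\,\frac{6\pi-16\delta^3+\frac{48}5\delta^5+\dots}{\big(\pi-\frac43\delta^3+\frac4{15}\delta^5+\dots\big)^2}=1+\frac{16}{15\pi}\delta^5+O(\delta^6).
$$

Hence, near $s=1$,

$$
e(s)=\frac2{\pi^2s}\Big[1+\frac{16}{15\pi}(s-1)_+^{5/2}+O\big((s-1)_+^3\big)\Big].\tag{3.2}
$$

For $s>1$ this is a convergent series in $\sqrt{s-1}$ and may be differentiated termwise. The limiting energy has two continuous derivatives, and the third diverges as $(s-1)^{-1/2}$.

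**The first correction**

At fixed $s$, (0.3) reads

$$
E_0=\frac{g^2LN^3}2\Big[e(s)+\rho(\pi)^2\,\frac{n_f}N\ln\frac N{n_f}+O\Big(\frac{n_f}N\Big)\Big].\tag{3.3}
$$

The expansion in integer powers of $1/N$ proposed in [2] therefore does not exist for $s>1$.

The logarithm cannot be removed by a change of subtraction scale. The cutoff momentum in (1.3) is $\Lambda/L$. To subtract an $L$-independent energy density instead, one replaces $\ln\Lambda$ by $\ln(\Lambda/\bar gL)$. This only replaces $\rho(\pi)^2$ by $\rho(\pi)^2-1/4\pi^2$ in (0.3) and (3.3), and leaves the dependence on $s$ intact.

### 3.2 Wilson loops

*Proof of (0.5):* In a state of energy at most $E_0+g^2Ln_fN^2$, Eqns. (0.3) and (2.19) imply $\langle h_0\rangle-N^3e\le Cn_fN^2$. Apply (2.14) with new cells of length $N^{-1/2}\le\ell\le2N^{-1/2}$. It gives

$$
\big\langle\|\hat\rho-\rho\|_3^3\big\rangle\le C\big(n_f/N+N^{-1/2}\big).
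$$

For every configuration, $|W_m-w_m|\le|m|\ell+\|\hat\rho-\rho\|_1$. Hölder's inequality now gives (0.5). ∎

Since $|W_m|\le1$, expectation values of products of Wilson loops also factorize in the limit. Explicitly,

$$
(-1)^mw_m=
\begin{cases}
\dfrac{2J_1(\pi m\sqrt s)}{\pi m\sqrt s}, & s\le1,\\[3mm]
\dfrac2{2\gamma+\sin2\gamma}\displaystyle\int_{-\gamma}^\gamma\cos^2t\,\cos\Big(\frac{\pi m\sin t}{\sin\gamma}\Big)dt, & s>1,
\end{cases}\tag{3.4}
$$

where $J_1$ is the Bessel function. The first line is the result of [2]. Continued to large $s$, it would oscillate with amplitude $s^{-3/4}$. The true behaviour follows by expanding (0.2):

$$
\rho=\frac1{2\pi}-\frac{\nu^2}\pi\Big(\theta^2-\frac{\pi^2}3\Big)+O(\nu^4),\qquad
w_m=-\frac{16}{\pi^4m^2s^2}+O(s^{-4})\quad(m\ne0).\tag{3.5}
$$

In the ordinary 't Hooft limit $\bar g$, $L$ and $n_f$ are fixed, so $s\propto\sqrt N$. Because (0.5) is uniform in $s$, every $W_m$ with $m\ne0$ tends to zero there.

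### 3.3 Finite temperature

With the usual exchange of the Euclidean axes, $E_0/L$ is the free energy density of the theory on the line at temperature $T=1/L$. For $U(N)$, antiperiodic quarks differ from periodic ones only by $U\to-U$. The Polyakov loop is therefore $-w_1$, and the transition occurs at

$$
T_c=\frac{2\bar g}{\pi^{3/2}}\sqrt{\frac N{n_f}} .\tag{3.6}
$$

This diverges with $N$, which explains why no transition is seen when $N\to\infty$ is taken at fixed $T$ [5, 7].

To find the pressure, we restore the constant $-\pi Nn_f/6L$ and use the $L$-independent subtraction of Sec. 3.1. By (0.3), the energy density at $L\to\infty$ is then $g^2N^3/24+O(g^2n_fN^2)$. Subtracting it, and letting $n_f/N\to0$ at fixed $s=T_c/T$, we get

$$
\frac P{P_{\rm free}}=1-\frac{3\pi^2s^2}4\Big(e(s)-\frac1{12}\Big),\qquad P_{\rm free}=\frac\pi6Nn_fT^2.\tag{3.7}
$$

Above $T_c$ this ratio is $1-\frac32s+\frac{\pi^2}{16}s^2$. For large $s$, (3.5) gives $e=\frac1{12}+\frac{\pi^2}3\nu^2-\frac{4\pi^4}{45}\nu^4+\dots$, and the ratio falls to zero as $16/(15\pi^2s^2)$. Eqn. (3.7) thus connects the free quark gas to the regime of [5], in which there is no pressure of order $N$.

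## 4. Concluding Remarks

Massless quarks do change the leading large $N$ vacuum of QCD$_2$, but only on circles of length comparable to $L_c$ or smaller. The effect does not require decompactification: on such circles the energy of the Dirac sea competes with the zero-point energy of the eigenvalues. Once the eigenvalues reach $\theta=\pm\pi$, the quark levels become gapless. The semicircle is then cut off, and the Coulomb force between the soft quarks produces the logarithm in (0.3).

We have not computed the remainder in (0.3), which becomes a leading term when $n_f$ is comparable to $N$. We do not expect the rate in (0.5) to be optimal, and we have not treated massive quarks. Our trial state pairs quarks of opposite chirality at momenta of order $\bar g$, and at leading order such quarks exist only for $L>L_c$. This suggests that chiral order sets in at $L_c$, but our bounds do not prove it.

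## References

[1] G. 't Hooft, Nucl. Phys. B72 (1974) 461; B75 (1974) 461.

[2] A. Dhar, G. Mandal and S. R. Wadia, Nucl. Phys. B436 (1995) 487, hep-th/9410105.

[3] A. Dhar, P. Lakdawala, G. Mandal and S. R. Wadia, Int. J. Mod. Phys. A10 (1995) 2189, hep-th/9407026.

[4] M. Engelhardt, Phys. Lett. B355 (1995) 507, hep-th/9503155.

[5] V. Schön and M. Thies, *Decompactification of space or time in large N QCD$_2$*, hep-th/0001162.

[6] B. Bringoltz, *Volume dependence of two-dimensional large-N QCD with a nonzero density of baryons*, arXiv:0811.4141.

[7] L. D. McLerran and A. Sen, Phys. Rev. D32 (1985) 2794.

[8] D. J. Gross and E. Witten, Phys. Rev. D21 (1980) 446; S. R. Wadia, Phys. Lett. B93 (1980) 403; A. Jevicki and B. Sakita, Phys. Rev. D22 (1980) 467.

[9] G. W. Semenoff, O. Tirkkonen and K. Zarembo, hep-th/9605172; C. R. Gattringer, L. D. Paniak and G. W. Semenoff, Ann. Phys. 256 (1997) 74.

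[10] S. Klimek and W. Kondracki, Commun. Math. Phys. 113 (1987) 389; E. Langmann and G. W. Semenoff, *QCD$_{1+1}$ with massless quarks and gauge covariant Sugawara construction*, hep-th/9404159.

[11] P. Goddard and D. Olive, Int. J. Mod. Phys. A1 (1986) 303; I. Affleck, Nucl. Phys. B265 (1986) 448.

[12] I. Bars and M. B. Green, Phys. Rev. D17 (1978) 537.

[13] E. H. Lieb and B. Simon, Adv. Math. 23 (1977) 22; E. H. Lieb, Rev. Mod. Phys. 53 (1981) 603.

[14] N. H. March and W. H. Young, Proc. Phys. Soc. 72 (1958) 182.
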